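# Brion atoms for all symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg described, one classical family at a time, the terms in Brion's Schubert expansion of the class of a symmetric subgroup orbit closure. We give a single description, valid for every involution of every connected complex reductive group. The atoms split into blocks indexed by noncrossing sets of orthogonal roots. We give closed formulas for the blocks, for a generator of each block, for the blocks occurring in a given orbit, and for the multiplicities. Each block is a graded poset with a minimum, and the combinatorial statements hold in arbitrary Coxeter groups. We also prove that the block sums form a basis of the span of the orbit classes, so the decomposition cannot be coarsened.

## 1. Introduction

Let $G$ be a connected complex reductive group with an involution $\theta$, and let $K=G^\theta$. Write $B$ for a Borel subgroup, $\Lambda$ for the character lattice, $\Phi$ for the root system, $(W,S)$ for the Weyl group and $\alpha_s$ for the simple roots.

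The $K$-orbits on $G/B$ are the vertices of the weak order graph. Its edges $\gamma\xrightarrow{s}\delta$ are labelled by $S$ and have degree 1 or 2, and the dense orbit is its only sink. The set $\mathcal W(\gamma)$ of *Brion atoms* consists of the products $w=s_1\cdots s_m$ of the labels on paths from $\gamma$ to the dense orbit. Let $d_\gamma(w)$ count the edges of degree 2 on such a path. Brion [Br] proved that the closure $Y_\gamma$ of $\gamma$ has class
$$[Y_\gamma]=\sum_{w\in\mathcal W(\gamma)}2^{d_\gamma(w)}\sigma_w,\qquad \sigma_w=[\overline{Bw_0w^{-1}B}/B].$$

### Previous results

The sets $\mathcal W(\gamma)$ were described in type A in [CJW, HMP, BP], and in types B and C in [HM]. The strongest result I know is that of Marberg [M, Theorems 1.2 and 1.3], for $G=\mathrm{GL}(n)$, $\mathrm{SO}(n)$ and $\mathrm{Sp}(2n)$. He shows that $\mathcal W(\gamma)$ is a disjoint union of sets indexed by "$\gamma$-aligned" matchings. Each of these sets is a graded poset with an explicit minimum, and $d_\gamma$ is constant on it. The constructions are given separately for eight families.

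Marberg also defines a type-independent *nested descent set* [M, §1.4]. He announces, with proofs deferred, that it is well defined and distinguishes his shapes. That idea is our starting point.

For general Coxeter groups, Hansson and Hultman [HH] found moves connecting all atoms of a twisted involution. Their moves do not in general preserve $\mathcal W(\gamma)$.

### Definitions

A Borel subgroup in an orbit $\gamma$ contains a $\theta$-stable maximal torus. This gives an involution $\theta_\gamma$ of $\Lambda$. Put $z_\gamma=-\theta_\gamma$, and let $y$ be this involution for the dense orbit. In the notation of [M], $z_\gamma=\Theta\,\psi^G_K(\gamma)$.

For $w\in W$, and also for $w=z_\gamma$, put
$$\operatorname{Inv}(w)=\{\alpha>0:w^{-1}\alpha<0\},\qquad \ell(w)=|\operatorname{Inv}(w)|.$$
Put $\Phi_z=\{\alpha\in\Phi:z\alpha=-\alpha\}$. Subsystems always carry the induced positive system. For $z=z_\gamma$, the elements of $\Phi_z$ are the imaginary roots of $\gamma$, and each is compact or noncompact. For a set $M$ of pairwise orthogonal roots, let $s_M=\prod_{\beta\in M}s_\beta$.

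A set $M$ of positive roots in a finite root system $\Psi$ is **noncrossing** if it can be listed as $\beta_1,\dots,\beta_k$ so that each $\beta_i$ is a simple root of $\Psi\cap\{\beta_1,\dots,\beta_{i-1}\}^\perp$. In type A these are the noncrossing partial matchings with no unmatched point under an arc. Related families of orthogonal roots appear in [ES, GX].

A **shape** of $z$ is a noncrossing subset $M$ of $\Phi_z$ such that $zs_M$ is $W$-conjugate to $y$. Its **block** is
$$\mathcal A(z,M)=\{w\in W:\ wyw^{-1}=zs_M,\ \ M\subseteq \operatorname{Inv}(w),\ \ 2\ell(w)=\ell(z)-\ell(y)+|M|\}.\tag{1}$$
Put $\Sigma(z,M)=\sum_{w\in\mathcal A(z,M)}\sigma_w$.

A shape $M$ of $z=z_\gamma$ is **$\gamma$-aligned** if every $\beta\in M$, written as a sum of simple roots of $\Phi_z$, has an even number of compact summands, counted with multiplicity.

Finally, the image of $\mathbb ZM$ in $\Lambda/(1+zs_M)\Lambda$ is killed by 2, because $zs_M$ fixes each root of $M$. Let $d(z,M)$ be its dimension over $\mathbb F_2$.

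### New results

**Theorem A.** Let $(G,\theta)$ be arbitrary, let $\gamma$ be an orbit, and let $z=z_\gamma$. Then
$$\mathcal W(\gamma)=\bigsqcup_{M}\mathcal A(z,M),\qquad [Y_\gamma]=\sum_{M}2^{d(z,M)}\,\Sigma(z,M),$$
where $M$ runs over the $\gamma$-aligned shapes of $z$. Every shape of $z$ is aligned with some orbit having involution $z$.

The structure of the blocks is described in greater generality. Let $(W,S)$ be any Coxeter system of finite rank, with geometric representation $V$ and a diagram automorphism $*$ of order at most 2. An *involution* will mean an element $z\in W*\subseteq \mathrm{GL}(V)$ with $z^2=1$. A *descent* of $z$ is an $s\in S$ with $z\alpha_s<0$. It is *complex* if $z\alpha_s\ne-\alpha_s$.

Fix an involution $y$ with the following properties.

* **(S1)** $y$ has no complex descent.
* **(S2)** There is no plane $P$, with $\Phi\cap P$ of type $I_2(m)$ for an odd $m\geq3$, on which $y$ acts as the reflection in a root of $P$.

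These are conditions of Satake type; compare [RV]. They hold for $y=*$. They also hold for the dense orbit of every symmetric pair (Section 5). Shapes and blocks are defined as above.

An *atom* of $z$ is a product $s_1\cdots s_m$ arising from a sequence $z=z_0,z_1,\dots,z_m=y$ of the following kind. Each $s_i$ is a descent of $z_{i-1}$, and $z_i=s_iz_{i-1}s_i$ if this descent is complex, while $z_i=z_{i-1}s_i$ otherwise.

A **move** replaces a suffix $a$ of a reduced word by $b$, or conversely, where $a,b$ are of one of two types.

* **(I)** The generators $s\neq t$ have $m=m_{st}<\infty$. Either $m$ is odd and $y$ fixes $\alpha_s,\alpha_t$, or $m$ is even and $y$ exchanges them. Here $a=sts\cdots$ and $b=tst\cdots$, with $\lceil m/2\rceil$ letters each.
* **(D)** The generators $t_{-1},t_1,\dots,t_{n-1}$ form a subdiagram $D_n$ with $n\ge3$, with simple roots $e_2+e_1,\ e_2-e_1,\dots,e_n-e_{n-1}$. The involution $y$ fixes $e_n$ and negates $e_1,\dots,e_{n-1}$. Here $a=t_1t_2\cdots t_{n-1}$ and $b=t_{-1}t_2\cdots t_{n-1}$.

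**Theorem B.** Let $y$ satisfy (S1) and (S2), and let $z$ be any involution.

1. The blocks $\mathcal A(z,M)$, for $M$ a shape of $z$, are nonempty and partition the atoms of $z$.
2. List a shape $M$ as $\beta_1,\dots,\beta_k$ as in the definition. Order $V$ lexicographically in simple root coordinates, writing $\prec$. Then $\mathcal A(z,M)$ contains an element $g(z,M)$ with inversion set
$$\{\alpha>0:\alpha+z\alpha\prec0\}\ \cup\ \{\alpha\in\Phi_z^+:\ ((\alpha,\beta_1),\dots,(\alpha,\beta_k))\text{ is lexicographically positive}\}.\tag{2}$$
3. Moves preserve each block and make it a connected bipartite graph.

Orient every edge of this graph in the direction of increasing distance from $g(z,M)$. By part 3, the result is the Hasse diagram of a graded poset with minimum $g(z,M)$. All blocks are pairwise disjoint (Section 2), so we obtain one partial order $\trianglelefteq$ on $W$ with
$$\mathcal A(z,M)=\{w\in W:g(z,M)\trianglelefteq w\}.$$

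**Theorem C.** For every $(G,\theta)$, the classes $\Sigma(z,M)$ form a basis of the $\mathbb Q$-span of the orbit classes $[Y_\gamma]$. Here $z$ runs over the distinct involutions $z_\gamma$, and $M$ over the shapes of $z$.

Thus a class lies in this span exactly when its Schubert coefficients are constant on each block and vanish outside the blocks. In particular, no coarser partition of the atoms gives a formula like that of Theorem A.

Theorems A and B extend both main theorems of [M] to all types and all isogeny classes. Theorem C has no counterpart in [M], and to my knowledge it is new in the classical types too. In those types the moves are the covering relations of [M]. For example, $BCA\leftrightarrow CAB$ is (I) with $m=3$, and $BCAD\leftrightarrow ADBC$ is (D) with $n=3$.

In one respect [M] is more explicit: it orients the moves by local patterns, whereas we orient them by distance. Proposition 7 shows that the kind of rule used in [M] for split groups cannot exist in split $E_6$, $E_7$ or $E_8$.

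**Example.** Take split $G_2$, with $\alpha$ short and $\beta$ long. Then $y=1$, and the closed orbits have $z=-1$. The shapes are $\{\alpha,3\alpha+2\beta\}$ and $\{\beta,2\alpha+\beta\}$. Their blocks consist of $v=(s_\alpha s_\beta)^2$ and $w=(s_\beta s_\alpha)^2$ respectively, and both have $d=1$. The first is aligned when $\alpha$ is noncompact, and the second when $\beta$ is. So the three closed orbits have classes $2\sigma_v$, $2\sigma_w$ and $2\sigma_v+2\sigma_w$.

## 2. Paths and blocks

Sections 2–4 take place in the setting of Theorem B. Note that $\Phi_z$ is finite, since $\Phi_z^+\subseteq\operatorname{Inv}(z)$. For $L\subseteq S$, let $W_L$ and $\Phi_L$ be the parabolic subgroup and subsystem, and let $w_L$ be the longest element when it exists. The first lemma is standard.

**Lemma 1.** Let $L$ be the descent set of an involution $z$. If $z\Phi_L=\Phi_L$, then $z=w_L*$ and $\operatorname{Inv}(z)=\Phi_L^+$. In particular, if $z$ has no complex descent, then $\operatorname{Inv}(z)=\Phi_z^+=\Phi_L^+$.

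*Proof.* Since $z$ makes all of $\Phi_L^+$ negative, $W_L$ is finite. For $s\in L$ we have $w_Lz\alpha_s>0$. For $s\notin L$, the root $z\alpha_s$ is positive and outside $\Phi_L$, so again $w_Lz\alpha_s>0$. Hence $w_Lz=*$. ∎

A *pair* is $x=(z,M)$, where $z$ is an involution and $M\subseteq\Phi_z^+$ is pairwise orthogonal. Define $\mathcal A(x)$ by (1), and put
$$x^\flat=zs_M,\qquad \rho(x)=\tfrac12\bigl(\ell(z)-\ell(y)+|M|\bigr).$$
For $s\in S$ define the pair
$$sx=\begin{cases}(zs,\ M\setminus\{\alpha_s\})&\text{if }\alpha_s\in M,\\ (szs,\ sM)&\text{otherwise.}\end{cases}$$
In both cases the new set is $s(M\setminus\{\alpha_s\})$, and $(sx)^\flat=sx^\flat s$.

Call $s$ *allowed* for $x$ if $\alpha_s\in M$ or $s$ is a complex descent of $z$. We have $\ell(szs)=\ell(z)-2$ exactly for complex descents. Hence
$$\rho(sx)\ge\rho(x)-1,\quad\text{with equality if and only if $s$ is allowed.}\tag{3}$$

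A *path* from $x$ is a word $s_1\cdots s_m$ whose letters, applied successively from the left, are all allowed. It is *complete* if it ends at $(y,\emptyset)$. Two facts follow directly from the definitions.

* **(P1)** A path from $(z,M)$ with product $u$ ends at $(u^{-1}zs_Nu,\ u^{-1}(M\setminus N))$. Here $N\subseteq M$ consists of the roots $s_1\cdots s_{i-1}\alpha_{s_i}$ for the steps $i$ at which a root is deleted.
* **(P2)** Given $x'=(z',M')$ and $s$, there is a pair $x$ with $s$ allowed and $sx=x'$ if and only if $z'\alpha_s>0$. It is unique: it equals $(z's,M'\cup\{\alpha_s\})$ if $z'\alpha_s=\alpha_s$, and $(sz's,sM')$ otherwise.

**Lemma 2.** For a pair $x$ and $w\in W$, the following are equivalent:

1. $w\in\mathcal A(x)$;
2. every reduced word of $w$ is a complete path from $x$;
3. $w$ is the product of a complete path from $x$.

Moreover, complete paths are reduced words.

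*Proof.* For $x=(z,M)$, let $\mathcal C(x)=\{w:wyw^{-1}=x^\flat,\ M\subseteq\operatorname{Inv}(w)\}$. We show by induction on $\ell(w)$ that each $w\in\mathcal C(x)$ has $\ell(w)\geq\rho(x)$, and that equality implies statement 2.

If $w=1$, then $x=(y,\emptyset)$. Otherwise let $s$ be any generator with $w'=sw$ shorter than $w$. Since $\operatorname{Inv}(w)=\{\alpha_s\}\sqcup s\operatorname{Inv}(w')$, we have $w'\in\mathcal C(sx)$. By (3),
$$\ell(w)=\ell(w')+1\ge\rho(sx)+1\ge\rho(x).$$
Equality forces $s$ to be allowed and $w'\in\mathcal A(sx)$. Thus 1 implies 2. Clearly 2 implies 3.

Now take a complete path from $x$ with first letter $s$ and product $w=sw'$. By induction on its length, $w'\in\mathcal A(sx)$. By (P2), $s$ is not allowed for $sx$, so no reduced word of $w'$ starts with $s$. Hence $\ell(w)=\ell(w')+1=\rho(x)$ and $w\in\mathcal C(x)$. By (3), the path has $\rho(x)$ letters, so it is reduced. ∎

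By (P2), a complete path determines its starting pair, and the words defining atoms of $z$ are exactly the complete paths from pairs $(z,M)$. So the sets $\mathcal A(x)$ are pairwise disjoint, and those with first entry $z$ cover the atoms of $z$. By (P1), $M$ is the set of roots in Marberg's nested descent set, for every reduced word of every $w\in\mathcal A(z,M)$. We also have
$$\mathcal A(x)=\bigcup_{s\text{ allowed}}s\,\mathcal A(sx)\qquad\text{for }x\ne(y,\emptyset).\tag{4}$$

Call $(z,M)$ *admissible* if $M$ is a shape of $z$.

**Lemma 3.** If $s$ is allowed for $x$, then $x$ is admissible if and only if $sx$ is. An admissible pair $(z,M)$ with no allowed letter has $M=\emptyset$.

*Proof.* The conjugacy class of $x^\flat$ does not change. If $s$ is a complex descent, it carries $\Phi_z^+$ onto $\Phi_{szs}^+$, and the first claim follows.

Suppose $\alpha_s\in M$. Then $\Phi_{zs}=\Phi_z\cap\alpha_s^\perp$. Putting $\alpha_s$ in front of a valid listing of $M\setminus\{\alpha_s\}$ gives a valid listing of $M$. Conversely, deleting $\alpha_s$ from a valid listing of $M$ gives a valid listing, because a simple root stays simple in every subsystem containing it.

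If no letter is allowed, Lemma 1 shows that the simple roots of $\Phi_z$ are simple in $\Phi$. A nonempty noncrossing set would contain one of them and so supply an allowed letter. ∎

## 3. Nonempty blocks and their generators

Call distinct $s,t\in S$ *twins* for $z$ if $z\alpha_s=-\alpha_t$. Twins are complex descents.

For any two descents $s\ne t$ of $z$, let $P$ be the span of $\alpha_s,\alpha_t$. All positive roots in $P$ lie in $\operatorname{Inv}(z)$, so $m=m_{st}$ is finite. List these roots in their dihedral order as $\eta_1=\alpha_s,\dots,\eta_m=\alpha_t$. Let $w_P$ be the longest element of $\langle s,t\rangle$. For odd $m$, put $\mu=\eta_{(m+1)/2}$, so that $w_P=s_\mu$.

**Lemma 4.** Let $(z,M)$ be a pair with $zs_M$ conjugate to $y$, and let $s,t$ be twins. Put $\Psi=\Phi\cap(P+\ker(z+1))$. Then $\Psi^+\subseteq\operatorname{Inv}(z)$. The union $\Psi_0$ of the components of $\Psi$ meeting $P$ has one of two forms.

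* **(i)** $\Psi_0=\Phi\cap P$. Then $M\cap\Psi_0$ is $\{\mu\}$ for odd $m$ and empty for even $m$.
* **(ii)** $\Psi_0$ has type $D_n$ with $n\ge3$, and $\{\alpha_s,\alpha_t\}=\{e_2\pm e_1\}$. The involution $z$ fixes $e_1$ and negates $e_2,\dots,e_n$. The set $M\cap\Psi_0$ is a union of sets $\{e_j-e_i,\ e_j+e_i\}$ with $2\le i<j$.

*Proof.* For $\eta\in\Psi$ we have $z\eta\equiv-\eta\pmod P$. So $z$ makes the positive roots of $\Psi$ outside $P$ negative, as it does those in $P$. Thus $\Psi$ is finite, and $-z$ permutes its simple roots.

The map $-z$ exchanges $\alpha_s$ and $\alpha_t$. Being the identity modulo $P$, it fixes the other simple roots. Each of these is therefore joined to both $\alpha_s,\alpha_t$ or to neither. If one is joined to both, the classification of finite Coxeter diagrams gives type $D_n$, where $D_3=A_3$. Otherwise $\Psi_0=\Phi\cap P$.

Note that $M\subseteq\Phi_z\subseteq\Psi$. In case (i), $\Phi_z^+\cap P$ is $\{\mu\}$ or empty, according to the parity of $m$. If $m$ is odd and $\mu\notin M$, then $zs_M$ acts on $P$ as $s_\mu$. This contradicts (S2), which is invariant under conjugation.

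In case (ii), suppose that $M$ contains just one of $e_j\pm e_i$, and let $\beta'$ be the other. All remaining roots of $M$ are orthogonal to $e_1,e_i,e_j$. So $zs_M$ acts on the span of these three vectors as $s_{\beta'}$. The $A_2$-plane spanned by $\beta'$ and $e_j-e_1$ then contradicts (S2). ∎

**Lemma 5.** Let $x=(z,M)$ have $x^\flat$ conjugate to $y$, and let $s\ne t$ be allowed.

* **(a)** If $s,t$ are not twins, the two alternating words in $s,t$ of length $m$ are paths from $x$ with the same endpoint.
* **(b)** If they are twins, the same holds for the alternating words of length $\lceil m/2\rceil$. The involution at the endpoint is $w_Pz$.

*Proof.* (a) Suppose $zP=P$. Then $-z$ permutes $\alpha_s,\alpha_t$, and so fixes both. Since $s,t$ are allowed, both roots lie in $M$. Thus $m=2$, and the claim is clear.

Suppose $zP\neq P$. For $1<j<m$, the root $z\eta_j$ is a strictly positive combination of the negative roots $z\alpha_s,z\alpha_t$, which are not both in $P$. So $z\eta_j\notin P$. If $z\alpha_s\in P$, then $z\alpha_s=-\eta_j$ for some $j$ with $z\eta_j\in P$. As $s,t$ are not twins, $j=1$, and so $\alpha_s\in M$. The same applies to $t$.

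Thus, for every $j$, either $\eta_j\in M$ or $z\eta_j$ is a negative root outside $P$. The group $\langle s,t\rangle$ permutes the negative roots outside $P$. By (P1), each successive letter of either alternating word is therefore allowed. Both words have product $w_P$ and delete $M\cap P$, so their endpoints agree.

(b) Here $z\eta_j=-\eta_{m+1-j}$. By (P1), the first $\lfloor m/2\rfloor$ letters of either word are successive complex descents.

If $m$ is odd, the next letter deletes $\mu$, which lies in $M$ by Lemma 4. The involution $zs_\mu$ fixes $P$ pointwise, and $M\setminus\{\mu\}$ is orthogonal to $P$. So both endpoints are $(zs_\mu,M\setminus\{\mu\})$.

If $m$ is even, the two products satisfy $b=w_Pa=zaz$. The element $w_P$ commutes with $z$, $s$ and $t$. Also $w_PM=M$ by Lemma 4, since in case (ii) $w_P$ just negates $e_1$ and $e_2$. So the endpoints agree, and $a^{-1}za=a^{-1}bz=w_Pz$. ∎

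**Proposition 6.** Every maximal path from an admissible pair is complete.

*Proof.* We use the usual diamond lemma argument. By induction on $\ell(z)$, all maximal paths from an admissible pair with a given first letter have the same endpoint. Lemma 5 shows that this endpoint does not depend on the first letter.

For a conjugate $y'$ of $y$, let $F(y')$ be the endpoint of the maximal paths from $(y',\emptyset)$. For each $s\in S$, either $sy's=y'$, or $s$ is a complex descent of one of $y'$ and $sy's$. So $F(sy's)=F(y')$. Hence $F(y')=F(y)$, which is $(y,\emptyset)$ by (S1).

By Lemma 3, any maximal path from an admissible pair ends at some $(y',\emptyset)$ with $y'$ conjugate to $y$. By maximality this endpoint is $F(y')=(y,\emptyset)$. ∎

**Proof of Theorem B(1).** If $\mathcal A(x)\neq\emptyset$, then $x$ is admissible by Lemmas 2 and 3. The converse follows from Proposition 6. The partition statement was proved after Lemma 2. ∎

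**Proof of Theorem B(2).** Let $V^z$ be the fixed space of $z$. Call a total vector space order $\prec$ on $V^z$ *adapted* if $\alpha+z\alpha\succ0$ whenever $\alpha$ and $z\alpha$ are both positive roots. The lexicographic order is adapted. We prove the statement for every adapted order, by induction on $\ell(z)$. Write $x=(z,M)$, and let $I(x)$ be the set (2).

*Case 1: some simple root has $\alpha_s+z\alpha_s\prec0$.* Then $s$ is a complex descent. Transport the order and the listing of $M$ by $s$.

The new order is adapted to $szs$. Indeed, suppose $s\alpha>0$ and $sz\alpha>0$. Then either $\alpha,z\alpha$ are both positive, or one of them is $-\alpha_s$. In the latter case $\alpha+z\alpha=-(\alpha_s+z\alpha_s)\succ0$.

By construction $I(x)=\{\alpha_s\}\sqcup sI(sx)$. So $g(x)=s\,g(sx)$ works, by (4).

*Case 2: there is no such simple root.* Then $\alpha+z\alpha\succeq0$ for all $\alpha>0$. If $z\alpha<0$, applying this also to $-z\alpha$ gives $z\alpha=-\alpha$. So $z$ has no complex descent. If $M=\emptyset$, then $x=(y,\emptyset)$ by Proposition 6, and $g(x)=1$ works.

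Otherwise $\beta_1=\alpha_s$ for some $s\in S$, by Lemma 1. Order $V^{zs}=V^z\oplus\mathbb R\beta_1$ lexicographically, with $V^z$ first and $\beta_1\succ0$. We have
$$\alpha+zs\alpha=(\alpha+z\alpha)+\langle\alpha,\beta_1^\vee\rangle\beta_1.$$
For positive $\alpha\notin\Phi_z$, this vector is $\succ0$. The only $\alpha\in\Phi_z^+$ with $zs\alpha>0$ is $\beta_1$. So the new order is adapted. With the listing $\beta_2,\dots,\beta_k$, the same formula gives $I(x)=\{\alpha_s\}\sqcup sI(sx)$. Again take $g(x)=s\,g(sx)$. ∎

## 4. The graph of moves

We prove the three assertions of Theorem B(3) in turn.

### Moves preserve blocks

We claim that $a$ and $b$ are complete paths from the same pair.

In type (I), take the pair $(w_Py,\{\mu\})$ for odd $m$ and $(w_Py,\emptyset)$ for even $m$. The letters $s,t$ are twins for $w_Py$. In the even case $w_Py=aya^{-1}$. So Lemma 5(b) applies in both cases.

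In type (D), take $(z,\emptyset)$ with $z=aya^{-1}=byb^{-1}$. This involution fixes $e_1$ and negates $e_2,\dots,e_n$. Each successive letter of $a$ or $b$ is a complex descent, and it shifts the fixed coordinate up by one.

By (P2), replacing a suffix $a$ of a complete path by $b$, or conversely, gives a complete path from the same pair. Now apply Lemma 2.

### Blocks are connected

The argument follows the strategy of [HH]. Let $x=(z,M)\ne(y,\emptyset)$ be admissible. By induction, each piece $s\mathcal A(sx)$ in (4) is nonempty and connected.

If two allowed letters are not twins, their pieces intersect. To see this, extend the two words of Lemma 5(a), which have the same product, by a common complete path. Each letter has at most one twin. So $\mathcal A(x)$ is connected, except possibly when the allowed letters are exactly two twins $s,t$.

In that case every other descent $r$ of $z$ has $\alpha_r\in\Phi_z\setminus M$. Let $L$ be the descent set. Lemma 1 gives $z=w_L*$, and the system $\Psi$ of Lemma 4 is $\Phi_L$.

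A noncrossing set that meets a component of $\Phi_z$ contains a simple root of that component. Hence $M\subseteq\Psi_0$. In case (ii) of Lemma 4, the simple roots of $\Phi_z\cap\Psi_0$ are $e_3+e_2$ and the $e_{i+1}-e_i$ with $i\ge2$. By the pairing in that lemma, a nonempty $M$ would contain some $e_{i+1}-e_i$, giving a third allowed letter. So $M=\emptyset$ in case (ii).

Let $a,b$ be the alternating words of length $\lceil m/2\rceil$ in case (i), and the words $t_{\pm1}t_2\cdots t_{n-1}$ in case (ii). They are paths from $x$ to a common pair $(y',\emptyset)$, with $y'\in W_L*$. The involution $y'$ acts on $\Psi_0$ as prescribed in (I) or (D), and as $-1$ on the other components of $\Phi_L$. It has no descents outside $L$. So it has no complex descent, and $y'=y$ by Proposition 6. Thus $a\leftrightarrow b$ is a move joining the two pieces.

### Blocks are bipartite

Put $z'=zs_M$. For an edge $f=\{ua,ub\}$ of $\mathcal A(z,M)$, let
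$$R_f=\operatorname{Inv}(ua)\,\triangle\,\operatorname{Inv}(ub).$$
We show that any two sets $R_f$ are equal or disjoint. Granting this, choose one root from each distinct $R_f$. The number of chosen roots in $\operatorname{Inv}(w)$ then changes by exactly one along every edge, so the graph is bipartite.

*Moves of type (D), or of type (I) with $m$ even.* Let $L$ be the subdiagram of the move, and let $w=ua$. The inversion sets of $a$ and $b$ give
$$R_f\cup-R_f=w(\Phi_L\setminus\Phi_y).$$
The vectors fixed by $y$ in the span of $\Phi_L$ form a line $\mathbb R\lambda$ containing no root. Here $\lambda$ is $e_n$ or $\alpha_s+\alpha_t$.

Suppose $\eta>0$ and $\eta+y\eta$ is a nonzero multiple of $\lambda$. Then $y\eta>0$ by Lemma 1, so $\eta$ is supported on $L$. It follows that $R_f$ consists of exactly the positive roots $\alpha$ for which $\alpha+z'\alpha$ is a nonzero multiple of $w\lambda$. So $R_f$ is determined by any one of its elements, and none of its elements is fixed by $z'$.

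*Moves of type (I) with $m$ odd.* Put $\beta=u\mu\in M$. Then $R_f=u(\Phi^+\cap P)\setminus\{\beta\}$, and all its elements are fixed by $z'$. Let $\alpha\in R_f$. We claim that $\beta$ is the only root in $M$ whose reflection makes $\alpha$ negative. Then $\alpha$ determines $\beta$, hence the plane $uP$, hence $R_f$.

Certainly $s_\beta\alpha<0$. Let $w$ be any element of the block. From $z=(s_Mw)\,y\,w^{-1}$ and (1) we get
$$\ell(s_Mw)\ge\ell(z)-\ell(y)-\ell(w)=\ell(w)-|M|.$$
The roots in $M$ are orthogonal inversions of $w$. So when their reflections are applied to $w$ in any order, each lowers the length. By the inequality, each lowers it by exactly one.

Now let $\beta'\in M\setminus\{\beta\}$. It lies in $\operatorname{Inv}(u)$ by (P1). Hence
$$\ell(s_{\beta'}ua)=\ell(u)-1+\ell(a)\ge\ell(s_{\beta'}u)+\ell(a).$$
So the product $(s_{\beta'}u)\cdot a$ is reduced, and likewise $(s_{\beta'}u)\cdot b$. Since $a$ starts with $s$ and $b$ with $t$, the element $s_{\beta'}u$ keeps $\alpha_s$ and $\alpha_t$ positive. Thus $s_{\beta'}\alpha>0$. This proves the claim and completes the proof of Theorem B. ∎

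### Orienting the moves

When $y=1$, Marberg orients each move $ust\leftrightarrow uts$ by a rule depending only on $\{s,t\}$.

**Proposition 7.** For $y=1$ in type $E_6$, $E_7$ or $E_8$, no such rule gives every block a unique source.

*Proof.* In $D_5$, the block of $(w_0,\{e_4\pm e_3,\ e_5\pm e_2\})$ is the following path of signed permutations; see [M, Figure 2]:
$$2\bar53\bar41\ -\ 2\bar513\bar4\ -\ 12\bar53\bar4\ -\ \bar2\bar5\bar13\bar4\ -\ \bar2\bar53\bar4\bar1.$$
Each end has the form $ut_4t_3$, with neighbour $ut_3t_4$. A unique source therefore forces the orientation $ut_3t_4\to ut_4t_3$.

Use Bourbaki's labels for $E_6$. Its two $D_5$ subdiagrams force $us_5s_6\to us_6s_5$ and $us_3s_1\to us_1s_3$. Then $s_1s_3s_4s_5s_6$ and $s_6s_5s_4s_3s_1$, which have unique reduced words, are both sources. But both lie in $\mathcal A(s_\beta,\{\beta\})$ for $\beta=\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6$. ∎

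## 5. Orbits and multiplicities

### Gradings

Let $\Psi$ be a finite reduced crystallographic root system with a positive system. A *grading* is a homomorphism $\epsilon:\mathbb Z\Psi\to\mathbb Z/2$. Roots with value 1 are called noncompact, and the others compact. The Weyl group acts by $u\epsilon=\epsilon\circ u^{-1}$.

For a simple root $\beta$, put $\Psi_\beta=\Psi\cap\beta^\perp$ and
$$(c_\beta\epsilon)(\eta)=\epsilon(\eta)+[\eta+\beta\in\Psi]\qquad(\eta\in\Psi_\beta),$$
where the bracket is 1 if the statement is true and 0 otherwise. Write $\operatorname{ht}_\Psi$ for the height.

**Lemma 8.** For $\eta\in\Psi_\beta$,
$$\operatorname{ht}_\Psi(\eta)-\operatorname{ht}_{\Psi_\beta}(\eta)\equiv[\eta+\beta\in\Psi]\pmod 2.$$
Hence $c_\beta\epsilon$ is a grading, and $c_\beta\epsilon+\operatorname{ht}_{\Psi_\beta}$ is the restriction of $\epsilon+\operatorname{ht}_\Psi$ modulo 2.

*Proof.* We may assume $\eta>0$. Twice the difference of heights is $\sum\langle\eta,\zeta^\vee\rangle$, summed over the positive roots $\zeta$ not orthogonal to $\beta$. The terms with $s_\eta\zeta>0$ cancel under $\zeta\mapsto s_\eta\zeta$.

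The remaining $\zeta$ are permuted by the commuting involutions $s_\beta$ and $-s_\eta$, which preserve the summand. Their orbits have size four unless $\zeta$ lies in the span of $\beta$ and $\eta$. So the sum modulo 4 can be computed in that rank two subsystem.

There $\operatorname{ht}_{\Psi_\beta}(\eta)=1$. The height of $\eta$ is 1 in $A_1\times A_1$, and 3 or 5 in $G_2$. In $B_2$ it is 3 if $\beta$ is long and 2 if $\beta$ is short. Only in this last case is $\eta+\beta$ a root. ∎

### Standard facts about orbits

Return to $(G,\theta)$. The $z_\gamma$ lie in one coset of $W$, so they are determined by their action on the span of the roots. Rescaling roots does not affect Sections 2–4. Compactness defines a grading $\epsilon_\gamma$ of $\Phi_{z_\gamma}$.

We use the following standard facts; see [RS], [V, §8.3], [Kn, §VI.7] and [AdC].

* **(K1)** An edge labelled $s$ leaves $\gamma$ exactly when $s$ is a complex descent of $z_\gamma$ or $\alpha_s$ is noncompact imaginary. An edge labelled $s$ enters $\delta$ exactly when $z_\delta\alpha_s>0$.
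* **(K2)** A complex edge $\gamma\xrightarrow{s}\delta$ has degree 1. It satisfies $z_\delta=sz_\gamma s$ and $\epsilon_\delta=\epsilon_\gamma\circ s$.
* **(K3)** An imaginary edge satisfies $z_\delta=z_\gamma s$ and $\epsilon_\delta=c_{\alpha_s}\epsilon_\gamma$. It has degree 2 exactly when $\alpha_s$ is nontrivial on the $\theta_\delta$-fixed points of the torus, that is, when $\alpha_s\notin(1+z_\delta)\Lambda$.
* **(K4)** $W$ acts on the orbits by the cross action, with $z_{u\times\gamma}=uz_\gamma u^{-1}$ and $\epsilon_{u\times\gamma}=\epsilon_\gamma\circ u^{-1}$.

The dense orbit is a sink. So $y$ satisfies (S1), and by Lemma 1 all imaginary roots of the dense orbit are compact.

If (S2) failed, the plane would have type $A_2$. There would then be a root $\alpha$ such that $\alpha+\theta\alpha$ is a root, where $\theta=-y$. For a root vector $E_\alpha$, the nonzero vector $[E_\alpha,\theta E_\alpha]$ is negated by $\theta$. So $\alpha+\theta\alpha$ would be noncompact imaginary, a contradiction. Hence Theorem B applies.

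Finally, $\ell(z_\gamma)$ strictly decreases along edges, and every orbit has a path to the dense one. So only the dense orbit has involution $y$.

### Proof of Theorem A

By (K1)–(K3), every element of $\mathcal W(\gamma)$ is an atom of $z$, and so lies in a block.

Fix a shape $M$ and a complete path from $(z,M)$. Let $\beta_1,\dots,\beta_k$ be the roots of $M$ in the order in which the path deletes them. Complex steps only transport the based, graded imaginary root system. So the path lifts to the weak order graph, starting at $\gamma$, if and only if
$$(c_{\beta_{i-1}}\cdots c_{\beta_1}\epsilon_\gamma)(\beta_i)=1\qquad\text{for }1\le i\le k.\tag{5}$$
A lift ends at an orbit with involution $y$, which is the dense orbit.

Each $\beta_i$ has height one in $\Phi_z\cap\{\beta_1,\dots,\beta_{i-1}\}^\perp$. By Lemma 8, condition (5) therefore says that $\epsilon_\gamma+\operatorname{ht}_{\Phi_z}$ vanishes on $M$ modulo 2. This homomorphism is 1 on the compact simple roots of $\Phi_z$ and 0 on the noncompact ones. So (5) holds exactly when $M$ is $\gamma$-aligned. This proves the formula for $\mathcal W(\gamma)$.

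By (K1), any complete path also lifts backwards from the dense orbit. So every shape of $z$ is aligned with some orbit having involution $z$.

It remains to count the edges of degree 2. Put $z'=zs_M$. Fix $i$, and let $N=\{\beta_{i+1},\dots,\beta_k\}$ and $\tau=z's_N$. By (P1) and (K3), the step deleting $\beta_i$ has degree 1 exactly when $\beta_i\in(1+\tau)\Lambda$. We claim that
$$\beta_i\in(1+\tau)\Lambda\iff\beta_i\in(1+z')\Lambda+\mathbb ZN.$$
For $\xi\in\Lambda$ we have $(1+\tau)\xi\equiv(1+z')\xi\pmod{\mathbb ZN}$, which gives the forward implication. Conversely, the right side gives some $\xi$ with $\beta_i-(1+\tau)\xi\in\mathbb ZN$. This vector is both fixed and negated by $\tau$, so it is zero.

Thus the steps of degree 2 are those for which $\beta_i$ is not in the span of $\beta_{i+1},\dots,\beta_k$ in $\Lambda/(1+z')\Lambda$. There are $d(z,M)$ of them. Brion's formula completes the proof. ∎

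## 6. The span of the orbit classes

To invert the formula of Theorem A, we construct suitable functions on gradings.

The definition of $c_\beta$ gives $c_\beta(s_\beta\epsilon)=c_\beta\epsilon$, and shows that $c_\beta$ commutes with the action of $W(\Psi_\beta)$. If $\beta,\beta'$ are orthogonal simple roots, then $(c_\beta\epsilon)(\beta')=\epsilon(\beta')$ and $c_{\beta'}c_\beta=c_\beta c_{\beta'}$.

**Lemma 9.** For all $\Psi$ and all pairwise orthogonal $M\subseteq\Psi^+$, there are rational-valued functions $b_{\Psi,M}$ on the gradings of $\Psi$ with two properties.

* The value $b_{\Psi,M}(0)$ is 1 if $M=\emptyset$ and 0 otherwise.
* Whenever $\beta$ is simple and $\epsilon(\beta)=1$,
$$b_{\Psi,M}(\epsilon)+b_{\Psi,M}(s_\beta\epsilon)=\begin{cases}2\,b_{\Psi_\beta,\,M\setminus\{\beta\}}(c_\beta\epsilon)&\text{if }\beta\in M,\\0&\text{otherwise.}\end{cases}\tag{6}$$

*Proof.* We use induction on $|M|$, for all $\Psi$ at once. For $M=\emptyset$, take the indicator function of the zero grading.

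For $M\ne\emptyset$, the right side of (6) is already defined. Call it $r(\epsilon,\beta)$. It satisfies $r(s_\beta\epsilon,\beta)=r(\epsilon,\beta)$. For orthogonal noncompact simple roots $\beta,\beta'$, it also satisfies
$$r(\epsilon,\beta)+r(s_{\beta'}\epsilon,\beta)=r(\epsilon,\beta')+r(s_\beta\epsilon,\beta').\tag{7}$$
Indeed, by induction both sides equal $4\,b_{\Psi_\beta\cap\Psi_{\beta'},\,M\setminus\{\beta,\beta'\}}(c_\beta c_{\beta'}\epsilon)$ if $\beta,\beta'\in M$, and both vanish otherwise.

We solve (6) on the Weyl group orbit of one grading $\epsilon_0$. Let
$$U=\{u\in W(\Psi):\epsilon_0(\alpha)=1\text{ for all }\alpha\in\operatorname{Inv}(u)\},\qquad \epsilon_u=\epsilon_0\circ u.$$
The set $U$ is closed under taking prefixes of reduced words. For $u\in U$ and simple $\beta$, we have $us_\beta\in U$ exactly when $\epsilon_u(\beta)=1$. Reflection in a compact root fixes a grading. Hence every grading in the orbit is $\epsilon_u$ for some $u\in U$.

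No reduced word of an element of $U$ contains a full braid of length at least three. Otherwise its inversion set would contain two roots and their sum, and these cannot all be noncompact. By the Matsumoto–Tits theorem, any two reduced words of an element of $U$ are therefore related by commutations.

Define $h:U\to\mathbb Q$ along reduced words by
$$h(1)=0,\qquad h(us_\beta)=r(\epsilon_u,\beta)-h(u).$$
Equation (7) says exactly that a commutation does not change the result. So $h$ is well defined, and $h(u)+h(us_\beta)=r(\epsilon_u,\beta)$ whenever $u,us_\beta\in U$.

Let $b_{\Psi,M}(\epsilon)$ be the average of $h$ over $\{u\in U:\epsilon_u=\epsilon\}$. If $\epsilon(\beta)=1$, right multiplication by $s_\beta$ is a bijection between the sets for $\epsilon$ and $s_\beta\epsilon$. This gives (6). For $\epsilon_0=0$ we have $U=\{1\}$, so $b_{\Psi,M}(0)=0$. ∎

Let $N=(\beta_1,\dots,\beta_k)$ be a noncrossing set in $\Psi$ with a valid listing. Call $\epsilon$ *compatible* with $N$ if each $\beta_i$ is noncompact for $c_{\beta_{i-1}}\cdots c_{\beta_1}\epsilon$, and $c_{\beta_k}\cdots c_{\beta_1}\epsilon=0$.

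**Lemma 10.** If $\epsilon$ is compatible with $N$, then so is $s_{N'}\epsilon$ for every $N'\subseteq N$. Moreover,
$$2^{-|N|}\sum_{N'\subseteq N}b_{\Psi,M}(s_{N'}\epsilon)=[M=N].$$

*Proof.* We use induction on $|N|$. If $N=\emptyset$, then $\epsilon=0$ and the claim holds.

Otherwise let $\beta=\beta_1$ and $N''\subseteq N\setminus\{\beta\}$. The gradings $s_{N''}\epsilon$ and $s_\beta s_{N''}\epsilon$ both take the value 1 on $\beta$. The map $c_\beta$ sends both to $s_{N''}c_\beta\epsilon$. So both are compatible with $N$, by induction.

Add their two terms using (6). The result is zero if $\beta\notin M$. If $\beta\in M$, the whole average becomes the corresponding average for $\Psi_\beta$, $M\setminus\{\beta\}$, $N\setminus\{\beta\}$ and $c_\beta\epsilon$, and induction applies. ∎

**Proof of Theorem C.** The classes $\Sigma(z,M)$ are linearly independent, because the blocks are nonempty and disjoint. By Theorem A, their span contains every $[Y_\gamma]$.

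For the reverse inclusion, fix $z$. For a shape $N$ of $z$, let $\Gamma_N$ be the set of orbits $\gamma$ with $z_\gamma=z$ for which $N$ is $\gamma$-aligned. It is nonempty by Theorem A.

List $N$ along a complete path. The dense orbit has zero grading, so by (5) an orbit $\gamma$ with $z_\gamma=z$ lies in $\Gamma_N$ exactly when $\epsilon_\gamma$ is compatible with $N$. By Lemma 10 and (K4), the group $\{s_{N'}:N'\subseteq N\}$ permutes $\Gamma_N$. Averaging over this group gives, for every shape $M$ of $z$,
$$\sum_{\gamma\in\Gamma_N}b_{\Phi_z,M}(\epsilon_\gamma)=[M=N]\cdot|\Gamma_N|.$$
Combining this with Theorem A, we obtain
$$\Sigma(z,M)=\frac{1}{2^{d(z,M)}\,|\Gamma_M|}\sum_{\gamma:\ z_\gamma=z}b_{\Phi_z,M}(\epsilon_\gamma)\,[Y_\gamma].$$
So every $\Sigma(z,M)$ lies in the span of the orbit classes. ∎
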